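\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\TO}{\mathrm{TO}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\bs}{\backslash}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}

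\begin{document}

\title{Smooth transfer for Guo--Jacquet relative trace formulae\\ via zeta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of C.~Zhang's theorem that smooth transfer exists, in both directions, for the Guo--Jacquet relative trace formulae over any $p$-adic field. The compatibility of transfer with the Fourier transform is read off from the Godement--Jacquet functional equation and local base change. The theorem then follows from a B\'ezout identity for the dilation operator.
\end{abstract}

\section{Introduction}

\paragraph{History}
Waldspurger's theorem on toric periods and central L-values for $\GL_2$ has a proof by relative trace formulae, due to Jacquet \cite{ja}. Guo and Jacquet \cite{guo} proposed a version in higher rank. It compares periods over $\GL_n\times\GL_n$ in $\GL_{2n}$ with periods over $\GL_n(E)$ in $\GL_n(D)$, where $E$ is a quadratic extension and $D\supset E$ is a quaternion algebra. Guo deduced the fundamental lemma for this comparison from the one for base change. Feigon, Martin and Whitehouse \cite{fmw} used base change to transfer test functions supported in a dense open subset.

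The transfer of arbitrary test functions over a $p$-adic field is a theorem of C.~Zhang \cite{zhc}. Following Waldspurger \cite{wa} and W.~Zhang \cite{zhw}, he reduces it to the assertion that transfer commutes with the Fourier transform on the tangent spaces. Most of his paper goes into that assertion. He proves that Fourier transforms of orbital integrals are locally integrable functions, computes these functions at infinity, and then runs a global argument based on the fundamental lemma. H.~Li \cite{li} has extended this method to weighted orbital integrals.

\paragraph{Results of this article}
Let $E/F$ be a quadratic extension of $p$-adic fields, with quadratic character $\eta$. There is no restriction on the ramification or on the residue characteristic. Let $D\supset E$ be a quaternion algebra over $F$, split or not. Put
$$G=\GL_{2n}(F),\quad H=\GL_n(F)\times\GL_n(F),\qquad G'=\GL_n(D),\quad H'=\GL_n(E).$$
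For regular semisimple $g\in G$ and $g'\in G'$, consider
\begin{align*}
O^\eta(g,f)&=\int_{(H\times H)_g\bs H\times H}f(h_1^{-1}gh_2)\,\eta(\det h_2)\,dh_1\,dh_2,&f&\in\Cc(G),\\
O(g',f')&=\int_{(H'\times H')_{g'}\bs H'\times H'}f'(h_1^{-1}g'h_2)\,dh_1\,dh_2,&f'&\in\Cc(G').
\end{align*}
The matching $g\leftrightarrow g'$ and the transfer factor $\kappa$ are recalled in \S\ref{subsec:def}. Matching elements have isomorphic stabilizers, which are given compatible measures. The functions $f$ and $f'$ are called smooth transfers of each other if $\kappa(g)O^\eta(g,f)$ equals $O(g',f')$ whenever $g\leftrightarrow g'$, and equals $0$ for every regular semisimple $g$ without a match. Let $\Cc(G)_0$ be the space of $f$ that satisfy the second condition. We give a new proof of the following result, which is \cite[Theorem 1.2]{zhc}.

\begin{thm}\label{thm:main}
Every element of $\Cc(G')$ has a smooth transfer in $\Cc(G)$, and every element of $\Cc(G)_0$ has a smooth transfer in $\Cc(G')$.
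\end{thm}

We keep the outline of \cite{wa,zhw,zhc}: pass to the tangent spaces, use the Fourier transform, and induct on $n$. Two observations make the proof short.

First, the tangent spaces are $\fs=\Mat_n(F)\times\Mat_n(F)$ and $\fs'=\Mat_n(E)$, and these carry Godement--Jacquet zeta integrals. Pair the orbital integrals with the character of a tempered representation $\pi$ of $\GL_n(F)$. On $\fs$ this gives the trace of a product of two zeta integrals, for $\pi$ and $\pi\otimes\eta$. On $\fs'$ it gives a twisted trace of the zeta integral for the base change $\Pi$. So the Fourier transform preserves transfer because $\gamma(s,\pi)\gamma(s,\pi\otimes\eta)$ is a fixed multiple of $\gamma(s,\Pi)$. This takes one page (\S\ref{sec:fourier}). It replaces the representability theorem, the limit formulae and the global argument of \cite[\S\S6--8]{zhc}.

Second, let $z$ be the unitary dilation by the square of a uniformizer. There is a polynomial $P$ with roots in $(0,1)$ such that, as far as orbital integrals are concerned, $P(z)$ moves every function off the null-cone. By induction, $P(z)f$ has a transfer. The Fourier transform inverts $z$, so $P(z^{-1})f$ has one too. Since $P(z)$ and $P(z^{-1})$ are coprime, $f$ has a transfer. The same polynomial shows in a few lines that the Fourier transform preserves the vanishing condition needed for the converse direction.

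We quote three classical results on general linear groups: local base change, Kazhdan's density theorem and the Godement--Jacquet functional equation. They are stated in \S\ref{sec:not}. The first two concern only compactly supported functions on invertible matrices, and the third involves no comparison. Base change is itself proved with a trace formula; the proof in \cite{zhc} also depends on that theory, through Guo's fundamental lemma. We use no result of \cite{zhc}, and we do not recover its representability theorem or its limit formulae.

Several ingredients come from earlier work. The map $\Psi$ of \S\ref{subsec:red}, and its use on invertible matrices, are those of \cite{guo,fmw}. Proposition \ref{prop:ineq} is the inequality of Jacquet and Rallis \cite[Lemma 3.1]{jr} together with its analogue for $\fs'$ (see \cite{guo2} and \cite[\S4.2]{zhc}); we prove both by one count. The B\'ezout step is a dual form of the homogeneity argument by which Jacquet and Rallis prove their uncertainty principle. That a Fourier transform is determined by its gamma factors is the point of view of Braverman and Kazhdan \cite{bk}. Gamma factors also accompany a Fourier compatibility in the recent work of Mao and Wan \cite{mw} on a different comparison, where the compatibility is proved by direct calculation.

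\paragraph{Structure of this article}
In \S\ref{sec:not} we fix notation and state the quoted results. In \S\ref{sec:pairs} we study the orbits, the descent and the null-cone for both symmetric pairs at once. In \S\ref{sec:transfer} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:fourier} on the Fourier transform, which is proved in \S\ref{sec:fourier}.

\section{Notations and conventions}\label{sec:not}

\paragraph{Fields}
Fix a uniformizer $\varpi$ and a nontrivial additive character $\psi$ of $F$, and put $\psi_E=\psi\circ\Tr_{E/F}$. Absolute values are normalized, and $|\cdot|=|\cdot|_F$. A bar denotes the conjugation of $E/F$.

\paragraph{Polynomials}
Let $Q=Q_n\simeq F^n$ be the space of monic polynomials of degree $n$ in $F[t]$. For $c\in F^\times$ and $p\in Q$, let $c\cdot p\in Q$ be the polynomial whose roots are $c$ times those of $p$.

\paragraph{Measures}
Fix Haar measures on $\GL_n(F)$ and $\GL_n(E)$, and give $H$ the product measure. On a torus we use the Haar measure for which the maximal compact subgroup has volume $1$. This choice respects isomorphisms and products. Theorem \ref{thm:main} for these measures implies it for any other compatible choice.

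\paragraph{$\ell$-spaces}
We use the following standard facts \cite[\S\S1--2]{bz}. Let a unimodular $p$-adic group $L$ act on the right on an $\ell$-space $Y$, and let $\omega:L\to\{\pm1\}$ be a continuous character. Write $f^h(y)=f(y^h)$, and let $\Cc(Y)_\omega$ be the quotient of $\Cc(Y)$ by the span of the functions $f^h-\omega(h)f$.
\begin{itemize}
\item If $Y_1\subset Y$ is closed and stable, then $\Cc(Y-Y_1)_\omega\to\Cc(Y)_\omega\to\Cc(Y_1)_\omega\to0$ is exact.
\item If $Y$ is a nonempty finite union of orbits, then one of them is open.
\item If $Y$ is the orbit of $y$, then $Y$ is homeomorphic to $L_y\bs L$. Moreover $\Cc(Y)_\omega=0$ unless $L_y$ is unimodular and $\omega|_{L_y}=1$. In that case $f\mapsto\int_{L_y\bs L}f(y^h)\omega(h)\,dh$ identifies $\Cc(Y)_\omega$ with $\BC$.
\end{itemize}

\paragraph{Base change}
Let $p\in Q$ be separable with $p(0)\neq0$. For $\varphi\in\Cc(\GL_n(F))$ and $\phi\in\Cc(\GL_n(E))$, put
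$$\Orb_\varphi(p)=\int_{F[A]^\times\bs\GL_n(F)}\varphi(g^{-1}Ag)\,dg,\qquad
\TO_\phi(p)=\int_{F[B\bar B]^\times\bs\GL_n(E)}\phi(g^{-1}B\bar g)\,dg.$$
Here $A\in\GL_n(F)$ and $B\in\GL_n(E)$ are such that $A$ and $B\bar B$ have characteristic polynomial $p$. If there is no such $B$, we say that $p$ is not a norm and put $\TO_\phi(p)=0$. We call $\varphi$ and $\phi$ \emph{associated} if $\Orb_\varphi=\TO_\phi$.

\begin{thm}[Arthur--Clozel]\label{thm:AC}\leavevmode
\begin{enumerate}
\item Every $\phi$ is associated with some $\varphi$. Every $\varphi$ such that $\Orb_\varphi$ vanishes at the non-norms is associated with some $\phi$.
\item Let $\pi$ be an irreducible tempered representation of $\GL_n(F)$. There are an irreducible tempered representation $\Pi$ of $\GL_n(E)$ and an operator $I$ with $I\Pi(g)=\Pi(\bar g)I$ such that
\begin{equation}\label{eq:shintani}
\tr\pi(\varphi)=\tr(\Pi(\phi)I)\quad\text{for all associated }\varphi,\phi,
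\end{equation}
\begin{equation}\label{eq:gamma}
\gamma(s,\pi,\psi)\,\gamma(s,\pi\otimes\eta,\psi)=\lambda^n\,\gamma(s,\Pi,\psi_E).
\end{equation}
Here $\lambda=\lambda(E/F,\psi)\in\BC^\times$ is the Langlands constant.
\end{enumerate}
\end{thm}

These statements are in \cite[Chapter 1]{ac}. Part (1) is Proposition 3.1. Formula \eqref{eq:shintani} is the character identity of Theorem 6.2, integrated by the Weyl integration formulae. Formula \eqref{eq:gamma} is Proposition 6.9 for $\GL_n\times\GL_1$, where the local factors are those of Godement and Jacquet \cite[(5.1)]{jpss}.

\begin{thm}[{Kazhdan \cite[Theorem 0]{ka}}]\label{thm:density}
If $\tr\pi(\varphi)=0$ for every irreducible tempered $\pi$, then $\Orb_\varphi=0$.
\end{thm}

\paragraph{Zeta integrals}
Let $\pi$ be an irreducible admissible representation of $\GL_n(F)$, and let $\Phi\in\Cc(\Mat_n(F))$. Put
$$Z(s,\pi,\Phi)=\int_{\GL_n(F)}\Phi(g)\,|\det g|^{s+\frac{n-1}{2}}\,\pi(g)\,dg,$$
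and define $Z^\vee(s,\pi,\Phi)$ in the same way with $\pi(g^{-1})$ in place of $\pi(g)$. Since $\Phi$ is bi-invariant under a compact open subgroup, these operators factor through the finite-dimensional space of vectors fixed by that subgroup. Let $\wh\Phi(x)=\int\Phi(y)\psi(\tr xy)\,dy$, with the self-dual measure.

\begin{thm}[{Godement--Jacquet \cite[Theorem 3.3]{gj}}]\label{thm:GJ}
Both integrals converge absolutely for $\mathrm{Re}(s)$ large and are rational in $|\varpi|^s$. They satisfy
$$Z^\vee(1-s,\pi,\wh\Phi)=\gamma(s,\pi,\psi)\,Z(s,\pi,\Phi).$$
\end{thm}

We also apply this theorem over $E$, with $\psi_E$ and $|\cdot|_E$.

\section{Symmetric pairs}\label{sec:pairs}

Let $K$ be either $F\times F$ (the split case) or $E$, with nontrivial $F$-automorphism $c\mapsto\bar c$. Let $\epsilon\in F^\times$, with $\epsilon=1$ in the split case. Form the algebra
$$\fg=\fh\oplus\fs,\qquad\fh=\Mat_n(K),\qquad\fs=\Mat_n(K)j,\qquad j^2=\epsilon,\quad jb=\bar bj.$$
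Let $\theta$ be its automorphism equal to $1$ on $\fh$ and to $-1$ on $\fs$. In the split case we identify
$$(a_1,a_2)+(b_1,b_2)j=\begin{pmatrix}a_1&b_1\\ b_2&a_2\end{pmatrix},$$
and $(\fg^\times,\fh^\times)$ is the pair $(G,H)$. For $K=E$ we choose $\epsilon$ so that $D=E\oplus Ej$, and $(\fg^\times,\fh^\times)$ is the pair $(G',H')$.

\emph{In this section only, we omit the primes and treat both cases together.} We write $x^h=h^{-1}xh$, and add an index $n$ when the rank varies.

\subsection{Orbits}\label{subsec:orbits}

Put $\rho(g)=g\theta(g)^{-1}$ and $S=\rho(G)$. For $x=a+X$ with $a\in\fh$ and $X\in\fs$, the equation $x\theta(x)=1$ means that $aX=Xa$ and $X^2=a^2-1$.

\begin{lem}\label{lem:S}
The set $S$ consists of the $x=a+X$ such that $x\theta(x)=1$ and $\det(t-a)\in K[t]$ lies in $F[t]$. In particular $S$ is closed, and $\rho$ induces a homeomorphism $G/H\to S$.
\end{lem}

\begin{proof}
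Let $x=\rho(g)=a+bj$. Then $x\theta(x)=1$, so $ab=b\bar a$. If $b$ is invertible, this gives $\det(t-a)\in F[t]$. The invertibility of $b$ is a Zariski open condition on $g$, and it holds for $g=1+cj$ with $c\in F^\times$, $c^2\epsilon\ne1$. By density, $\det(t-a)\in F[t]$ for all $g$.

Conversely, let $x$ satisfy both conditions. Choose $\delta\in K^\times$ with $\bar\delta=-\delta$, taking $\delta=(1,-1)$ in the split case. Then $\theta=\Ad(\delta)$ and $(x\delta)^2=\delta^2$. Hence $x\delta=g\delta g^{-1}$ for some $g\in G$. For $K=E$ this is the Skolem--Noether theorem, and in the split case it holds because $x\delta$ and $\delta$ are involutions of trace zero. Thus $x=\rho(g)$.
\end{proof}

Let $\CX$ be $S$ or $\fs$. We attach to $x\in\CX$ a commuting pair $(a,X)\in\fh\times\fs$ with $X^2=r(a)$, as follows.
\begin{itemize}
\item If $\CX=S$, then $x=a+X$ and $r=t^2-1$.
\item If $\CX=\fs$, then $a=x^2$, $X=x$ and $r=t$.
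\end{itemize}
Define the $H$-invariant map
$$\chi:\CX\to Q,\qquad\chi(x)=\det(t-a).$$
For $x=bj\in\fs$ the coefficients lie in $F$ because $b\bar b$ and $\bar bb$ have the same characteristic polynomial. Let $Q_\rs$ be the set of $p\in Q$ that are separable and prime to $r$; it depends on $\CX$. We call $x$ regular semisimple if $\chi(x)\in Q_\rs$. This is the usual notion, written out explicitly (see \cite[\S1]{guo} and \cite[\S\S2, 4]{jr}).

\begin{lem}\label{lem:orbits}
For $p\in Q_\rs$, the fibre $\chi^{-1}(p)$ contains at most one $H$-orbit, and exactly one in the split case. The stabilizer of a point $x$ of the fibre is $F[a]^\times\simeq(F[t]/p)^\times$.
\end{lem}

\begin{proof}
The centralizer of $a$ in $\fh$ is $K[a]=K\otimes_FF[a]$. The element $X$ is invertible, and conjugation by $X$ acts on $K[a]$ as the conjugation $\sigma$ of the first factor. This gives the stabilizer.

Let $(a_*,X_*)$ belong to another point of the fibre. After conjugating, we may assume $a_*=a$. Then $X_*=cX$ with $c\in K[a]$ and $c\sigma(c)=1$. By Hilbert's Theorem 90, $c=h^{-1}\sigma(h)$ for some $h\in K[a]^\times$, so $X_*=X^h$.

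In the split case, take $A\in\Mat_n(F)$ with characteristic polynomial $p$. Then $a=(A,A)$ and $X=(1,r(A))j$ give a point of the fibre.
\end{proof}

In the split case put $\omega(h)=\eta(\det h)$, the determinant being taken in $\GL_{2n}(F)$, and put $\kappa(x)=\eta(\det b_1)$ for regular semisimple $x$ with $X=(b_1,b_2)j$. For $K=E$ put $\omega=1$ and $\kappa=1$. In both cases $\kappa(x^h)=\omega(h)\kappa(x)$. For $f\in\Cc(\CX)$ we may therefore define a function $O_f$ on $Q_\rs$ by
$$O_f(\chi(x))=\kappa(x)\int_{H_x\bs H}f(x^h)\,\omega(h)\,dh,\qquad O_f=0\text{ outside }\chi(\CX).$$
The integral converges because the orbit, being a fibre, is closed. It depends only on the class of $f$ in $\Cc(\CX)_\omega$.

Let $\CI(\CX)$ be the space of all the functions $O_f$. For a compact open set $U\subset Q$, let $\CI(\CX)_U$ be the subspace of those that vanish outside $U$. Every $O_f$ lies in some $\CI(\CX)_U$. For a locally constant function $\alpha$ on $Q$ we have
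\begin{equation}\label{eq:module}
\alpha\,O_f=O_{(\alpha\circ\chi)f}.
\end{equation}
In particular, $\CI(\CX)_U$ is the image of $\Cc(\chi^{-1}(U))$.

\subsection{Descendants}

\begin{prop}\label{prop:descent}
Let $p_1\in Q_{n_1}$ and $p_2\in Q_{n_2}$ be coprime, with $n_1+n_2=n$. Let $U_i$ be a sufficiently small compact open neighborhood of $p_i$. Then multiplication identifies $U_1\times U_2$ with a compact open neighborhood $U$ of $p_1p_2$, the regular semisimple loci correspond, and
$$\chi(\CX_n)\cap U=\prod_{i=1,2}\bigl(\chi(\CX_{n_i})\cap U_i\bigr),\qquad
\CI(\CX_n)_U=\CI(\CX_{n_1})_{U_1}\otimes\CI(\CX_{n_2})_{U_2}.$$
\end{prop}

\begin{proof}
The Jacobian of multiplication is the resultant, up to sign. So for small $U_i$ all pairs in $U_1\times U_2$ are coprime, and multiplication is a homeomorphism onto an open set $U$. A product of coprime polynomials is separable and prime to $r$ exactly when both factors are.

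Let $x\in\chi^{-1}(U)$, and write $\chi(x)=q_1q_2$ with $q_i\in U_i$. Let $\iota(x)\in\fh$ be the projection of $K^n$ onto $\ker q_1(a)$ along $\ker q_2(a)$. It is a polynomial in $a$ whose coefficients lie in $F$ and depend continuously on $x$. So it commutes with $x$. It is conjugate under $H$ to $\iota_0=\mathrm{diag}(1_{n_1},0_{n_2})$, whose stabilizer is $M=H_{n_1}\times H_{n_2}$. We obtain a continuous equivariant map $\iota:\chi^{-1}(U)\to M\bs H$. Its fibre over $\iota_0$ is the set of block diagonal elements
$$Y=\chi^{-1}(U_1)\times\chi^{-1}(U_2)\subset\CX_{n_1}\times\CX_{n_2};$$
for $\CX=S$ this uses Lemma \ref{lem:S}. The first equality follows.

The submersion $H\to M\bs H$ of $p$-adic manifolds has a continuous section $\beta\mapsto h_\beta$. The map $(y,\beta)\mapsto y^{h_\beta}$ is then a homeomorphism $Y\times(M\bs H)\to\chi^{-1}(U)$. Hence
$$f\mapsto f_Y,\qquad f_Y(y)=\int_{M\bs H}f(y^{h_\beta})\,\omega(h_\beta)\,d\beta,$$
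maps $\Cc(\chi^{-1}(U))$ onto $\Cc(Y)=\Cc(\chi^{-1}(U_1))\otimes\Cc(\chi^{-1}(U_2))$. For regular semisimple $y=(y_1,y_2)$ we have $H_y\subset M$, and integration in stages gives
$$\int_{H_y\bs H}f(y^h)\,\omega(h)\,dh=\int_{H_y\bs M}f_Y(y^m)\,\omega(m)\,dm.$$
Since $\kappa(y)=\kappa(y_1)\kappa(y_2)$, the second equality follows.
\end{proof}

\subsection{The null-cone}

In this subsection $\epsilon=1$. Letting $j$ act on $V=K^n$ by conjugation, we get $\fg=\mathrm{End}_F(V)$. Then $\fh$ consists of the $K$-linear maps and $\fs$ of the antilinear ones. The null-cone $\CN=\chi^{-1}(t^n)$ is the set of nilpotent elements of $\fs$.

Let $e\in\CN$. For $k\geq1$, choose a $K$-module complement $W_k$ of $\ker e^{k-1}+e(\ker e^{k+1})$ in $\ker e^k$. As in the theory of the Jordan form,
$$V=\bigoplus_{k\geq1}\ \bigoplus_{0\leq i<k}e^iW_k,$$
and $e^i$ is injective on $W_k$ for $i<k$. The isomorphism classes of the $K$-modules $W_k$ determine the orbit of $e$. So $\CN$ has finitely many orbits.

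Grade $V=\bigoplus V(m)$ by placing $e^iW_k$ in degree $2i+1-k$. This is the weight grading of an $\mathfrak{sl}_2$-triple in $\fg$ that contains $e$. Let $u\in H$ act on $V(m)$ by $\varpi^m$. Then
$$ueu^{-1}=\varpi^2e,$$
and $\omega(u)=1$ because $u$ has determinant $1$ over $F$. Let $\fh_e$ be the centralizer of $e$ in $\fh$, and define $\tau\in\BZ$ by $\det(\Ad(u)|\fh_e)=\varpi^\tau$.

\begin{prop}\label{prop:ineq}
We have $\tau<2n^2$.
\end{prop}

\begin{proof}
The $V(m)$ are $K$-submodules, so $\fh$ and $\fs$ are graded. Let $h_m$ and $s_m$ be the $F$-dimensions of $\fh(m)$ and $\fs(m)$. In the split case, let $d_i^+$ and $d_i^-$ be the dimensions of the two components of $V(i)$. For $K=E$, let $d_i^+=d_i^-=\dim_EV(i)$. In both cases
$$h_m=\sum_i(d_i^+d_{i+m}^++d_i^-d_{i+m}^-),\qquad s_m=\sum_i(d_i^+d_{i+m}^-+d_i^-d_{i+m}^+).$$
Thus $s_m=s_{-m}$ and $\sum s_m=2n^2$. With $c_i=d_i^+-d_i^-$, we also have $h_m-s_m=\sum_ic_ic_{i+m}$ and $\sum c_i=0$.

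By $\mathfrak{sl}_2$-theory, $\ad(e):\fg(m)\to\fg(m+2)$ is injective for $m<0$ and surjective for $m\geq0$. It exchanges $\fh$ and $\fs$. Hence
$$\tau=\sum_{m\geq1}m(h_m-s_{m+2})=\sum_{m\geq1}m(s_m-s_{m+2})+\sum_{i<i'}(i'-i)c_ic_{i'}.$$
The first sum on the right is $s_1+2\sum_{m\geq2}s_m=2n^2-s_0-s_1$. The second is $\sum_k(\sum_{i\leq k}c_i)(\sum_{i'>k}c_{i'})$. Therefore
$$\tau=2n^2-s_0-s_1-\sum_k\Bigl(\sum_{i\leq k}c_i\Bigr)^2.$$
If the last sum vanishes, then all the $c_i$ vanish, and $s_0=h_0>0$.
\end{proof}

Define an invertible operator $z$ on $\Cc(\fs)$ by
$$(zf)(X)=|\varpi|^{2n^2}f(\varpi^2X).$$
Since $\kappa(\varpi^2X)=\kappa(X)$, we have
\begin{equation}\label{eq:dilation}
O_{zf}(p)=|\varpi|^{2n^2}\,O_f(\varpi^4\cdot p).
\end{equation}

\begin{prop}\label{prop:P}
There is a monic polynomial $P$, with all roots in the interval $(0,1)$, such that $O_{P(z)f}$ vanishes near $t^n$ for every $f\in\Cc(\fs)$.
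\end{prop}

\begin{proof}
Let $C\subset\CN$ be the orbit of $e$. We have $\varpi^2e^h=e^{u^{-1}h}$, so $z$ acts on $\Cc(C)_\omega$. Suppose that this space is nonzero. It is then identified with $\BC$ by
$$\mu(f)=\int_{H_e\bs H}f(e^h)\,\omega(h)\,dh.$$
The map $h\mapsto u^{-1}h$ of $H_e\bs H$ commutes with right translations, so it multiplies volumes by a constant. Composed with right translation by $u$, it fixes the base point and has differential $\Ad(u^{-1})$ on $\fh/\fh_e$. This differential has determinant $\varpi^\tau$, because $\det(\Ad(u)|\fh)=1$. The constant is therefore $|\varpi|^\tau$, and
$$\mu(zf)=|\varpi|^{2n^2-\tau}\mu(f).$$
So in every case $z-|\varpi|^{2n^2-\tau}$ kills $\Cc(C)_\omega$.

Let $P$ be the product of these factors over the orbits in $\CN$. Its roots lie in $(0,1)$ by Proposition \ref{prop:ineq}. Removing one open orbit at a time, we see that $P(z)$ kills $\Cc(\CN)_\omega$. Thus $P(z)f$ has the same class in $\Cc(\fs)_\omega$ as some $f_1\in\Cc(\fs-\CN)$. The image under $\chi$ of the support of $f_1$ is compact and does not contain $t^n$.
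\end{proof}

\section{Smooth transfer}\label{sec:transfer}

From now on, unprimed letters refer to the split case and primed letters to $K=E$. The pair $(\CX,\CX')$ is $(S,S')$ or $(\fs,\fs')$.

\subsection{Definitions}\label{subsec:def}

\paragraph{Matching and transfer factors}
Regular semisimple elements $x\in\CX$ and $x'\in\CX'$ match if $\chi(x)=\chi(x')$. An element $g$ of $G$ or $G'$ is regular semisimple if $\rho(g)$ is, and $g\leftrightarrow g'$ means that $\rho(g)$ and $\rho(g')$ match. This is the matching of \cite{guo,zhc}. The transfer factor on $G$ is
$$\kappa(g)=\eta(\det g)\,\kappa(\rho(g)).$$
If the character in $O^\eta$ is placed on $h_1$ instead of $h_2$, the factor $\eta(\det g)$ is dropped. Multiplying $f$ by $\eta\circ\det$ passes from one convention to the other.

\paragraph{Smooth transfer}
Functions $f\in\Cc(\CX)$ and $f'\in\Cc(\CX')$ are transfers of each other if $O_f=O_{f'}$. Let $\CI(\CX)_0\subset\CI(\CX)$ consist of the functions that vanish outside $\chi(\CX')$, and let $\Cc(\CX)_0$ be its inverse image in $\Cc(\CX)$.

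\begin{thm}\label{thm:S}
We have $\CI(S')=\CI(S)_0$.
\end{thm}

\begin{thm}\label{thm:lie}
We have $\CI(\fs')=\CI(\fs)_0$.
\end{thm}

Theorem \ref{thm:S} is a restatement of Theorem \ref{thm:main}. Indeed, the formulae
$$f_S(\rho(g))=\int_Hf(gh)\,\eta(\det gh)\,dh,\qquad f'_{S'}(\rho(g'))=\int_{H'}f'(g'h)\,dh$$
define surjections $\Cc(G)\to\Cc(S)$ and $\Cc(G')\to\Cc(S')$. Integrating first over $h_2$, we find
$$\kappa(g)O^\eta(g,f)=O_{f_S}(\chi(\rho(g))),\qquad O(g',f')=O_{f'_{S'}}(\chi(\rho(g'))).$$

\begin{lem}\label{lem:epsilon}
Theorem \ref{thm:lie} for $\epsilon=1$ implies Theorem \ref{thm:lie} for every $\epsilon$.
\end{lem}

\begin{proof}
The $H'$-space $\fs'\simeq\Mat_n(E)$ does not depend on $\epsilon$. Passing from $1$ to $\epsilon$ only replaces $\chi$ by $\epsilon\cdot\chi$. The automorphism $(b_1,b_2)j\mapsto(b_1,\epsilon b_2)j$ of $\fs$ has the same effect on $\chi$. It commutes with $H$ and preserves $\kappa$.
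\end{proof}

\paragraph{Fourier transform}
Let $\epsilon=1$. By $bj\mapsto b$ we identify $\fs$ with $\Mat_n(F)\times\Mat_n(F)$ and $\fs'$ with $\Mat_n(E)$. On $\fs$ we apply the Fourier transform of \S\ref{sec:not} in each variable, and on $\fs'$ we use the one attached to $\psi_E$. The fourth power of either transform is the identity. Both spaces have dimension $2n^2$ over $F$, so on both
\begin{equation}\label{eq:invert}
\wh{zf}=z^{-1}\wh f.
\end{equation}

\begin{thm}\label{thm:fourier}
Let $\epsilon=1$. If $f\in\Cc(\fs)$ and $f'\in\Cc(\fs')$ are transfers of each other, then so are $\wh f$ and $\lambda^n\wh{f'}$.
\end{thm}

\begin{prop}\label{prop:implies}
Theorem \ref{thm:lie} follows from Theorem \ref{thm:fourier}.
\end{prop}

\subsection{Reduction steps}\label{subsec:red}

For a compact open set $U\subset Q$, put $\CI(\CX)_{0,U}=\CI(\CX)_0\cap\CI(\CX)_U$. We say that \emph{transfer holds on $U$} if $\CI(\CX')_U=\CI(\CX)_{0,U}$, and that it \emph{holds around $p$} if it holds on some compact open neighborhood of $p$. By \eqref{eq:module}, the first property passes to compact open subsets and to finite unions. So transfer holds on $U$ as soon as it holds around each point of $U$. If it holds around every point of $Q$, then $\CI(\CX')=\CI(\CX)_0$.

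\begin{lem}\label{lem:product}
If $p_1$ and $p_2$ are coprime and transfer holds around each of them, then it holds around $p_1p_2$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:descent} to $\CX$ and to $\CX'$, with $U_1$ and $U_2$ so small that transfer holds on them. Put $J_i=\CI(\CX_{n_i})_{U_i}$ and $J_{i,0}=\CI(\CX_{n_i})_{0,U_i}$. Since $\chi(\CX')\cap U$ is the product of the sets $\chi(\CX'_{n_i})\cap U_i$,
\[\CI(\CX)_{0,U}=(J_{1,0}\otimes J_2)\cap(J_1\otimes J_{2,0})=J_{1,0}\otimes J_{2,0}=\CI(\CX')_U.\qedhere\]
\end{proof}

\paragraph{Reduction to the tangent spaces}

\begin{lem}\label{lem:cayley}
Theorem \ref{thm:lie}, for all $n$, implies Theorem \ref{thm:S}.
\end{lem}

\begin{proof}
Let $\nu=\pm1$. For either symmetric pair, and for $X\in\fs$ with $\chi(X)(1)\neq0$, put
$$c_\nu(X)=\nu\,\frac{1+X}{1-X}=\nu\,\frac{1+X^2}{1-X^2}+\frac{2\nu}{1-X^2}\,X.$$
The characteristic polynomial of the $\fh$-component arises from $\chi(X)$ by the substitution $\xi\mapsto\nu(1+\xi)/(1-\xi)$ on the roots. This substitution is a homeomorphism from $\{p\in Q:p(1)\neq0\}$ onto $\{p\in Q:p(-\nu)\neq0\}$. It is the same for both pairs, and it identifies the regular semisimple loci. By Lemma \ref{lem:S}, $c_\nu(X)\in S$.

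The map $c_\nu$ is an equivariant homeomorphism onto the set of $x\in S$ with $\chi(x)(-\nu)\neq0$. Indeed, for such $x$ the element $(1+\nu x)(1+\nu x^{-1})=2(1+\nu a)$ is invertible, and the inverse map is $x\mapsto(\nu x-1)(\nu x+1)^{-1}$. In the split case
$$\kappa(c_\nu(X))=\eta\bigl((2\nu)^n\chi(X)(1)\bigr)\,\kappa(X).$$
The extra sign is a locally constant function of $\chi(X)$, so by \eqref{eq:module} it preserves the spaces $\CI(\fs)_{0,U}$.

Theorem \ref{thm:lie} therefore gives transfer for $(S,S')$ around every $p$ with $p(-1)\neq0$ or $p(1)\neq0$. Any other $p$ is a product $(t+1)^mp_2$ with $p_2(-1)\neq0$, and Lemma \ref{lem:product} applies.
\end{proof}

\paragraph{Invertible matrices}
Let $\epsilon=1$. For $f\in\Cc(\GL_n(F)\times\GL_n(F))\subset\Cc(\fs)$, define $\Psi f\in\Cc(\GL_n(F))$ by
$$(\Psi f)(g)=\int_{\GL_n(F)}f(x,x^{-1}g)\,\eta(\det x)\,dx.$$
The element $(h_1,h_2)\in H$ sends $(1,A)\in\fs$ to $(x,x^{-1}h_1^{-1}Ah_1)$, where $x=h_1^{-1}h_2$. We have $\omega(h_1,h_2)=\eta(\det x)$ and $\kappa(1,A)=1$. On the other side, $h\in H'$ sends $B\in\fs'$ to $h^{-1}B\bar h$. Hence
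\begin{equation}\label{eq:contraction}
O_f=\Orb_{\Psi f},\qquad O_{f'}=\TO_{f'}\quad\text{for }f'\in\Cc(\GL_n(E)).
\end{equation}

\begin{lem}\label{lem:invertible}
For $\epsilon=1$, transfer for $(\fs,\fs')$ holds around every $p$ with $p(0)\neq0$.
\end{lem}

\begin{proof}
The map $\Psi$ is surjective, since it sends $\alpha(x)\eta(\det x)\varphi(xy)$ to $\varphi$ when $\alpha\in\Cc(\GL_n(F))$ has integral $1$. Take a compact open neighborhood $U$ of $p$ on which the constant term does not vanish. The inverse images of $U$ in $\fs$ and $\fs'$ consist of invertible elements. Now apply \eqref{eq:contraction} and Theorem \ref{thm:AC}(1).
\end{proof}

\subsection{Proof of Proposition \ref{prop:implies}}

By Lemma \ref{lem:epsilon} we may assume $\epsilon=1$. We use induction on $n$, assuming Theorem \ref{thm:lie} in all ranks $m$ with $0<m<n$.

Let $\CT\subset\Cc(\fs)_0$ and $\CT'\subset\Cc(\fs')$ be the subspaces of functions that have a transfer. We must show that both inclusions are equalities. The set $\chi(\fs')$ is stable under $p\mapsto\varpi^{\pm4}\cdot p$. So by \eqref{eq:dilation} all four spaces are modules over $\BC[z,z^{-1}]$. By Theorem \ref{thm:fourier}, $\CT$ and $\CT'$ are stable under the Fourier transform, and hence under its inverse. Let $P$ be the product of the two polynomials that Proposition \ref{prop:P} provides for $\fs$ and $\fs'$.

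\medskip\noindent\emph{Step 1. We have $P(z)\,\Cc(\fs)_0\subset\CT$ and $P(z)\,\Cc(\fs')\subset\CT'$.}

Any $p\neq t^n$ is a product $t^mp_2$ with $m<n$ and $p_2(0)\neq0$. By Lemma \ref{lem:invertible}, the induction hypothesis and Lemma \ref{lem:product}, transfer holds around $p$. So it holds on every compact open set that does not contain $t^n$. By Proposition \ref{prop:P}, each $O_{P(z)f}$ vanishes outside such a set.

\medskip\noindent\emph{Step 2. The space $\Cc(\fs)_0$ is stable under the Fourier transform.}

Let $f\in\Cc(\fs)_0$. By Step 1 and \eqref{eq:invert},
$$P(z^{-1})\wh f=\wh{P(z)f}\in\CT\subset\Cc(\fs)_0.$$
Fix $p\in Q_\rs$ outside $\chi(\fs')$, and put
$$w_k=O_{z^k\wh f}(p)=|\varpi|^{2n^2k}\,O_{\wh f}(\varpi^{4k}\cdot p),\qquad k\in\BZ.$$
Write $P(z)=\sum_iP_iz^i$, so that $P_0\neq0$. Since $z^kP(z^{-1})\wh f\in\Cc(\fs)_0$, we have $\sum_iP_iw_{k-i}=0$ for all $k$. As $k\to-\infty$, the point $\varpi^{4k}\cdot p$ leaves every compact set, so $w_k=0$ for $k\ll0$. The recurrence then forces $w_k=0$ for all $k$. In particular $O_{\wh f}(p)=0$.

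\medskip\noindent\emph{Step 3. Conclusion.}

Let $f\in\Cc(\fs)_0$. By Steps 1 and 2, both $P(z)f$ and $P(z)\wh f$ lie in $\CT$. The latter is the Fourier transform of $P(z^{-1})f$, which therefore lies in $\CT$ too. The zeros of $P(z)$ lie in $(0,1)$ and those of $P(z^{-1})$ lie in $(1,\infty)$. So there are $R_1,R_2\in\BC[z,z^{-1}]$ with $R_1P(z)+R_2P(z^{-1})=1$, and
$$f=R_1P(z)f+R_2P(z^{-1})f\in\CT.$$
The same argument, without Step 2, shows that every $f'\in\Cc(\fs')$ lies in $\CT'$.\qed

\section{Proof of Theorem \ref{thm:fourier}}\label{sec:fourier}

For $f$ in $\Cc(\fs)$ or $\Cc(\fs')$ and $k\in\BZ$, let $f_k$ be the restriction of $f$ to the open and closed set where $|\chi(X)(0)|=|\varpi|^k$. It is compactly supported in $\GL_n(F)\times\GL_n(F)$ or in $\GL_n(E)$, and it vanishes for $k\ll0$. By \eqref{eq:module} and \eqref{eq:contraction},
\begin{equation}\label{eq:shells}
O_f=O_{f'}\quad\Longleftrightarrow\quad\Psi(f_k)\text{ and }f'_k\text{ are associated for every }k.
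\end{equation}

Write $\varphi^\vee(g)=\varphi(g^{-1})$. If $\varphi$ and $\phi$ are associated, then so are $\varphi^\vee$ and $\phi^\vee$. Indeed, $(g^{-1}B\bar g)^{-1}=\bar g^{-1}B^{-1}g$, the map $g\mapsto\bar g$ preserves Haar measure, and the eigenvalues of $B^{-1}\bar B^{-1}$ are the inverses of those of $B\bar B$.

\paragraph{Two functional equations}
Fix an irreducible tempered $\pi$, and let $\Pi$ and $I$ be as in Theorem \ref{thm:AC}. For $f\in\Cc(\fs)$ and $f'\in\Cc(\fs')$, put
$$\zeta(s,f)=\sum_k\tr\pi(\Psi(f_k))\,|\varpi|^{k(s+\frac{n-1}{2})},\qquad
\zeta(s,f')=\sum_k\tr(\Pi(f'_k)I)\,|\varpi|^{k(s+\frac{n-1}{2})}.$$
Define $\zeta^\vee(s,f)$ and $\zeta^\vee(s,f')$ in the same way, using $\Psi(f_k)^\vee$ and $(f'_k)^\vee$. By the definition of $\Psi$,
$$\pi(\Psi(f_k))=\iint f_k(x,y)\,\eta(\det x)\,\pi(x)\pi(y)\,dx\,dy.$$
So for $f=\Phi_1\otimes\Phi_2$ and $\mathrm{Re}(s)$ large,
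\begin{align*}
\zeta(s,f)&=\tr\bigl(Z(s,\pi\otimes\eta,\Phi_1)\,Z(s,\pi,\Phi_2)\bigr),\\
\zeta^\vee(s,f)&=\tr\bigl(Z^\vee(s,\pi,\Phi_2)\,Z^\vee(s,\pi\otimes\eta,\Phi_1)\bigr).
\end{align*}
Since $|\det B|_E=|\det B\bar B|_F$, we also have
$$\zeta(s,f')=\tr\bigl(Z(s,\Pi,f')I\bigr),\qquad\zeta^\vee(s,f')=\tr\bigl(Z^\vee(s,\Pi,f')I\bigr).$$
The functions $\Phi_1\otimes\Phi_2$ span $\Cc(\fs)$. So by Theorem \ref{thm:GJ}, for any $f$ and $f'$, the four series converge for $\mathrm{Re}(s)$ large, are rational in $|\varpi|^s$, and satisfy
\begin{equation}\label{eq:FE}
\begin{aligned}
\zeta^\vee(1-s,\wh f)&=\gamma(s,\pi,\psi)\,\gamma(s,\pi\otimes\eta,\psi)\,\zeta(s,f),\\
\zeta^\vee(1-s,\wh{f'})&=\gamma(s,\Pi,\psi_E)\,\zeta(s,f').
\end{aligned}
\end{equation}

\paragraph{Final proof}
Suppose that $O_f=O_{f'}$. By \eqref{eq:shells} and \eqref{eq:shintani}, $\zeta(s,f)=\zeta(s,f')$. Then \eqref{eq:FE} and \eqref{eq:gamma} give
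$$\zeta^\vee(s,\wh f)=\lambda^n\,\zeta^\vee(s,\wh{f'}).$$
Fix $k$, and put $\varphi=\Psi((\wh f)_k)$ and $\phi=\lambda^n(\wh{f'})_k$. Comparing coefficients, we get
$$\tr\pi(\varphi^\vee)=\tr(\Pi(\phi^\vee)I)$$
for every irreducible tempered $\pi$. By Theorem \ref{thm:AC}(1), $\phi$ is associated with some $\varphi_1$. Then $\phi^\vee$ is associated with $\varphi_1^\vee$, so the right side equals $\tr\pi(\varphi_1^\vee)$. By Theorem \ref{thm:density}, $\varphi^\vee$ and $\varphi_1^\vee$ have the same orbital integrals, and hence so do $\varphi$ and $\varphi_1$.

Thus $\varphi$ and $\phi$ are associated for every $k$. By \eqref{eq:shells}, $\wh f$ and $\lambda^n\wh{f'}$ are transfers of each other. This proves Theorem \ref{thm:fourier}. Theorem \ref{thm:lie} follows by Proposition \ref{prop:implies}, and Theorems \ref{thm:S} and \ref{thm:main} follow by Lemma \ref{lem:cayley}.\qed

\begin{thebibliography}{99}

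\bibitem{ac} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton Univ. Press, 1989.

\bibitem{bz} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976), no.~3, 1--68.

\bibitem{bk} A. Braverman and D. Kazhdan, \emph{$\gamma$-functions of representations and lifting}, Geom. Funct. Anal. (2000), Special Volume, Part I, 237--278.

\bibitem{fmw} B. Feigon, K. Martin and D. Whitehouse, \emph{Periods and nonvanishing of central $L$-values for $\GL(2n)$}, Israel J. Math. 225 (2018), 223--266.

\bibitem{gj} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{guo} J. Guo, \emph{On a generalization of a result of Waldspurger}, Canad. J. Math. 48 (1996), 105--142.

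\bibitem{guo2} J. Guo, \emph{Uniqueness of generalized Waldspurger model for $\GL(2n)$}, Pacific J. Math. 180 (1997), 273--289.

\bibitem{ja} H. Jacquet, \emph{Sur un r\'esultat de Waldspurger}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 185--229.

\bibitem{jpss} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem{jr} H. Jacquet and S. Rallis, \emph{Uniqueness of linear periods}, Compositio Math. 102 (1996), 65--123.

\bibitem{ka} D. Kazhdan, \emph{Cuspidal geometry of $p$-adic groups}, J. Analyse Math. 47 (1986), 1--36.

\bibitem{li} H. Li, \emph{On certain identities between Fourier transforms of weighted orbital integrals on infinitesimal symmetric spaces of Guo--Jacquet}, arXiv:2410.23648.

\bibitem{mw} Z. Mao and C. Wan, \emph{The unit and spherical Hecke fundamental lemmas for the Friedberg--Jacquet comparison}, arXiv:2611.39863.

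\bibitem{wa} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997), 153--236.

\bibitem{zhc} C. Zhang, \emph{On the smooth transfer for Guo--Jacquet relative trace formulae}, Compositio Math. 151 (2015), 1821--1877; arXiv:1302.1639.

\bibitem{zhw} W. Zhang, \emph{Fourier transform and the global Gan--Gross--Prasad conjecture for unitary groups}, Ann. of Math. 180 (2014), 971--1049.

\end{thebibliography}

\end{document}
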